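\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title[Duality identities for quermassintegrals]{A short proof of the duality identities for quermassintegrals in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Li showed that the $k$th quermassintegral of a strictly convex domain in the sphere or in hyperbolic space determines the $(n-k)$th quermassintegral of its dual body. We derive all of these identities at once from one determinant and Stokes' theorem. No curvature flow, variational formula, Crofton formula or Gauss--Bonnet theorem is used.
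\end{abstract}
\maketitle

\section{Introduction}
For a convex body $K\subset\mathbb R^{n+1}$, the quermassintegrals $W_k(K)$ are read off from Steiner's polynomial
\[
\Vol(K+tB)=\sum_{k=0}^{n+1}\binom{n+1}{k}W_k(K)\,t^k,
\]
where $B$ is the unit ball. For $0\le k\le n$, the \emph{mean radius} $\zeta_k(K)$ is the radius of a ball having the same $W_k$ as $K$. In this language the Blaschke--Santal\'o inequality reads $\zeta_0(K)\,\zeta_0(K^\ast)\le1$, the dual body $K^\ast$ being taken about the Santal\'o point; see \cite{Schneider}.

Mean radii and dual bodies are also available in the sphere and in hyperbolic space, where the dual body lies in the upper branch $\mathbb S^{n,1}_+$ of de Sitter space. In these spaces Hu and Li \cite[Theorems 1.1 and 1.2]{HL} obtained exact relations between mean radii of complementary orders.

\begin{thm}[Hu--Li]\label{thm-sphere}
Every smooth, strictly convex domain $K\subset\mathbb S^{n+1}$ and its dual body $K^\ast$ satisfy
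\[
\tan\zeta_{n-k}(K)\cdot\tan\zeta_k(K^\ast)=1,\qquad k=0,1,\dots,n.
\]
\end{thm}

\begin{thm}[Hu--Li]\label{thm-hyp}
Every smooth, bounded, strictly convex domain $K\subset\mathbb H^{n+1}$ and its dual body $K^\ast$ in $\mathbb S^{n,1}_+$ satisfy
\[
\coth\zeta_k(K)\cdot\tanh\zeta_{n-k}(K^\ast)=1,\qquad k=0,1,\dots,n.
\]
\end{thm}

These identities turn each comparison $\zeta_l(K)\le\zeta_k(K)$, $l<k$, into an inequality of Blaschke--Santal\'o type. The full families of such comparisons are the subject of recent preprints by Luo, Wei and Zhou \cite{LWZ} in the sphere and by Wei and Zhang \cite{WZ} in hyperbolic space. The latter relies on an inequality that Hu and Li deduced from Theorem \ref{thm-hyp}.

Our purpose is to give one elementary proof of both theorems. Put
\[
(\e,c,s)=(1,\cos t,\sin t)\quad\text{for }\mathbb S^{n+1},\qquad
(\e,c,s)=(-1,\cosh t,\sinh t)\quad\text{for }\mathbb H^{n+1}\text{ and }\mathbb S^{n,1}_+ .
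\]
Write $K_t$ for the outer parallel domain of $K$ at distance $t$, and $K^\ast_t=(K^\ast)_t$. We show that duality exchanges the two variables of a single polynomial.

\begin{thm}\label{thm-poly}
Let $K$ and $L\subset\Int K$ be smooth, bounded, strictly convex domains in $\mathbb S^{n+1}$ or $\mathbb H^{n+1}$. In the hyperbolic case assume that $(1,0,\dots,0)\in\Int L$. Then there is a homogeneous polynomial $P$ of degree $n$ such that, for all small $t\ge0$,
\begin{equation}\label{eq-poly}
\Vol(K_t)-\Vol(L_t)=P(c,s),\qquad \Vol(K^\ast_t)-\Vol(L^\ast_t)=-\e P(s,c).
\end{equation}
\end{thm}

Theorems \ref{thm-sphere} and \ref{thm-hyp} follow by comparing coefficients with Steiner's formula.

\begin{rem}
The proof in \cite{HL} combines Reilly's variational formulas \cite{Reilly}, their de Sitter analogue, and the convergence theorems of Gerhardt \cite{Ge15} and Yu \cite{Yu} for the harmonic mean curvature flow and its dual. One can replace the flow by an explicit deformation, as is done in a related setting in \cite{AGS}, but the variational formulas are then still needed.

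In the sphere, an equivalent identity is known from integral geometry, see Gao, Hug and Schneider \cite{GHS}: a generic linear subspace meets $K$ exactly when its orthogonal complement misses $K^\ast$. That route rests on the Crofton type formulas which identify $W_k$ with a measure of totally geodesic subspaces \cite{Santalo,Solanes}. For Theorem \ref{thm-hyp} it would also call for Lorentzian formulas of this type, cf.\ \cite{ST}. The proof below starts directly from the definition of $W_k$ used in \cite{HL}, and quotes only the standard description of $\partial K^\ast$ by the Gauss map.
\end{rem}

\begin{rem}
The devices we use are classical. Moving points along a unit vector field to obtain a polynomial volume is the idea of Milnor's proof of the hairy ball theorem \cite{Milnor}. Brito, Langevin and Rosenberg \cite{BLR} applied it to curvature integrals of foliations of space forms. Extending the boundary normal inwards and applying Stokes' theorem goes back at least to Chern \cite{Chern}, and Steiner formulas in space forms are due to Herglotz \cite{Herglotz} and Allendoerfer \cite{Allendoerfer}. What we add is the observation that Milnor's polynomial, with its variables exchanged, computes the parallel volumes of the dual bodies.
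\end{rem}

We fix conventions for hypersurfaces and duality in \S\ref{sec-prelim}, and express Steiner's formula through quermassintegrals in \S\ref{sec-quer}. Theorem \ref{thm-poly} is proved in \S\ref{sec-poly}, and the identities are deduced in \S\ref{sec-main}.

\section{Preliminaries}\label{sec-prelim}
\subsection{Hypersurfaces in space forms}
Equip $\mathbb R^{n+2}$ with $\langle v,w\rangle=\e v^0w^0+\sum_{\alpha=1}^{n+1}v^\alpha w^\alpha$, and let
\[
N=\{\langle x,x\rangle=\e\}\quad(\text{with }x^0>0\text{ if }\e=-1),\qquad N^\ast=\{\langle y,y\rangle=1\}.
\]
Thus $(N,N^\ast)$ is $(\mathbb S^{n+1},\mathbb S^{n+1})$ or $(\mathbb H^{n+1},\mathbb S^{n,1})$. On each of these spaces the volume form at a point $z$ is $dV=\det(z,\cdot,\dots,\cdot)$, and we orient the space by it. Note that
\[
c'=-\e s,\qquad s'=c,\qquad c^2+\e s^2=1,\qquad s^2+\e c^2=\e.
\]

Domains $D\subset N$ are compact with smooth boundary, and $\nu$ is their outward unit normal. Points of $\mathbb S^{n,1}$ are written $(\sinh r,\cosh r\,\theta)$ with $\theta\in\mathbb S^n$, and $\mathbb S^{n,1}_+=\{r>0\}$. A domain in $\mathbb S^{n,1}_+$ is a region $D=\{0\le r\le\rho(\theta)\}$ below a smooth spacelike graph with $\rho>0$. In this case $\partial D$ denotes the graph alone, and its outward unit normal $\nu$ is future directed.

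In all cases the principal curvatures $\kappa_i$ are the eigenvalues of $d\nu$. The boundary carries the Stokes orientation, in which a basis $e_1,\dots,e_n$ of $T_x\partial D$ is positive if $\det(x,\nu,e_1,\dots,e_n)>0$. For small $t\ge0$, the \emph{parallel map} $x\mapsto cx+s\nu$ is an orientation preserving diffeomorphism from $\partial D$ onto $\partial D_t$.

\subsection{Duality}
A domain $K\subset N$ is \emph{strictly convex} if it is a convex body with all $\kappa_i>0$. In the sphere such a domain lies in an open hemisphere. Fix $o\in\Int K$, choosing coordinates with $o=(1,0,\dots,0)$ if $\e=-1$. Tangent hyperplanes support $K$, so
\begin{equation}\label{eq-support}
\langle\nu,o\rangle<0\quad\text{on }\partial K .
\end{equation}
The Gauss map $\nu:\partial K\to N^\ast$ is a diffeomorphism onto the boundary of the \emph{dual body} $K^\ast$, and the outward unit normal of $K^\ast$ at $\nu(x)$ is $x$; see \cite[\S9.2 and \S10.4]{Ge06}. In the sphere, $K^\ast=\{y:\langle x,y\rangle\le0\text{ for all }x\in K\}$. In de Sitter space, $\nu(\partial K)$ is a spacelike graph in $\mathbb S^{n,1}_+$ and $K^\ast$ is the domain below it. For the geodesic ball $B_R$ about $o$, the dual body is the ball of radius $\frac\pi2-R$ about $-o$ if $\e=1$, and it is $\{0\le r\le R\}$ if $\e=-1$.

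\emph{The Gauss map reverses orientation.} Indeed, for principal directions $e_1,\dots,e_n$,
\begin{equation}\label{eq-orient}
\det\bigl(\nu,x,d\nu(e_1),\dots,d\nu(e_n)\bigr)=-\kappa_1\cdots\kappa_n\det(x,\nu,e_1,\dots,e_n).
\end{equation}

\section{Quermassintegrals}\label{sec-quer}
Let $E_k$ be the normalized mean curvatures, so that $\prod_i(a+b\kappa_i)=\sum_k\binom nkE_k\,a^{n-k}b^k$. As in \cite[\S3]{HL}, the quermassintegrals of a domain $D$ in $\mathbb S^{n+1}$, $\mathbb H^{n+1}$ or $\mathbb S^{n,1}_+$ are given by $W_0(D)=\Vol(D)$ and
\begin{equation}\label{eq-def}
W_{k+1}(D)=\frac1{n+1}\int_{\partial D}E_k\,d\mu+\frac{\e k}{n+2-k}W_{k-1}(D),\qquad 0\le k\le n,
\end{equation}
with $W_{-1}=0$. For $0\le k\le n$, the mean radius is $\zeta_k(D)=f_k^{-1}(W_k(D))$. Here $f_k(R)=W_k(B_R)$ in $N$, with $R<\frac\pi2$ in the sphere, and $f_k(R)=W_k(\{0\le r\le R\})$ in $\mathbb S^{n,1}_+$. For completeness, Remark \ref{rem-defined} checks that the mean radii in our theorems are well defined.

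\begin{lem}[Steiner's formula]\label{lem-steiner}
In each of the three spaces, for small $t\ge0$,
\begin{equation}\label{eq-steiner}
\Vol(D_t)=\sum_{k=0}^n\binom{n+1}{k}W_k(D)\,c^{n-k}s^k+(n+1)W_{n+1}(D)\int_0^t s(\tau)^n\,d\tau .
\end{equation}
\end{lem}

\begin{proof}
The two sides agree at $t=0$. The differential of $(t,x)\mapsto cx+s\nu$ takes $\partial_t$ to the unit vector $c\nu-\e sx$, which is orthogonal to $T_x\partial D$, and takes a principal direction $e_i$ to $(c+s\kappa_i)e_i$. So the left side has derivative $\sum_k\binom nk c^{n-k}s^k\int_{\partial D}E_k\,d\mu$. In the derivative of the right side, the coefficient of $c^{n-k}s^k$ is
\begin{multline*}
(k+1)\binom{n+1}{k+1}W_{k+1}-\e(n+1-k)\binom{n+1}{k-1}W_{k-1}\\
=(n+1)\binom nk\Bigl(W_{k+1}-\frac{\e k}{n+2-k}W_{k-1}\Bigr).
\end{multline*}
By \eqref{eq-def} this is $\binom nk\int_{\partial D}E_k\,d\mu$.
\end{proof}

\section{Proof of Theorem \ref{thm-poly}}\label{sec-poly}
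Fix $o\in\Int L$, with $o=(1,0,\dots,0)$ if $\e=-1$, and let $\Omega=K\setminus\Int L$. Extend the outward normals of $K$ and of $L$ to a smooth unit vector field $\nu$ on $\Omega$ with $\langle\nu,o\rangle<0$. To do so, note that the radial field pointing away from $o$ satisfies this inequality on $\Omega$. By \eqref{eq-support}, so does any extension of the normals, close to $\partial\Omega$. A partition of unity combines these into a field that still satisfies it and hence has no zeros; now normalize.

\smallskip
\emph{The determinant.} At $x\in\Omega$ let $T=\{x,\nu\}^\perp\subset\mathbb R^{n+2}$. Differentiating $\langle\nu,\nu\rangle=1$ and $\langle\nu,x\rangle=0$ along $v\in T_xN$ gives $\langle d\nu(v),\nu\rangle=0$ and $\langle d\nu(v),x\rangle=-\langle\nu,v\rangle$. Hence $d\nu$ restricts to an endomorphism $S$ of $T$, and $d\nu(\nu)\in-\e x+T$. Define
\[
P(a,b)=\int_\Omega\det(aI+bS)\,dV .
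\]
For constants $a,b$, consider the map $Z=ax+b\nu$ on $\Omega$. Choose a basis $e_1,\dots,e_n$ of $T$ with $\det(x,\nu,e_1,\dots,e_n)=1$. Computing in the basis $x,\nu,e_1,\dots,e_n$, we find
\begin{equation}\label{eq-jac}
\det\bigl(Z,dZ(\nu),dZ(e_1),\dots,dZ(e_n)\bigr)
=\det\begin{pmatrix}a&-\e b&0\\ b&a&0\\ 0&\ast&aI+bS\end{pmatrix}
=(a^2+\e b^2)\det(aI+bS).
\end{equation}
The map $\Phi=cx+s\nu$ takes values in $N$, and $\Psi=sx+c\nu$ takes values in $N^\ast$. For these two maps, \eqref{eq-jac} gives
\begin{equation}\label{eq-pull}
\int_\Omega\Phi^\ast dV=P(c,s),\qquad\int_\Omega\Psi^\ast dV=\e P(s,c).
\end{equation}

\smallskip
\emph{Stokes' theorem.} If $\e=-1$, the volume forms of $N$ and $N^\ast$ are exact. If $\e=1$, they become exact once we delete $-o$ from $N$ and $o$ from $N^\ast$. For small $t$ these deletions affect none of our maps or domains, because $-o$ lies outside the compact set $K$, and $o$ lies outside the compact set $K^\ast\cup L^\ast\cup\nu(\Omega)$. So we may write $dV=d\eta$ on either target.

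On $\partial K$ and on $\partial L$, the map $\Phi$ is the parallel map. Therefore
\[
\int_\Omega\Phi^\ast dV=\int_{\partial K}\Phi^\ast\eta-\int_{\partial L}\Phi^\ast\eta
=\int_{\partial K_t}\eta-\int_{\partial L_t}\eta=\Vol(K_t)-\Vol(L_t).
\]
On the same hypersurfaces, $\Psi$ is the Gauss map followed by the parallel map of the dual body. It reverses orientation by \eqref{eq-orient}, so
\[
\int_\Omega\Psi^\ast dV=-\int_{\partial K^\ast_t}\eta+\int_{\partial L^\ast_t}\eta=-\Vol(K^\ast_t)+\Vol(L^\ast_t).
\]
In de Sitter space, the slice $\{r=0\}$ contributes the same boundary term to both volumes, and it cancels. Together with \eqref{eq-pull}, these two formulas prove \eqref{eq-poly}. \qed

\section{Proofs of Theorem \ref{thm-sphere} and Theorem \ref{thm-hyp}}\label{sec-main}
Let $K$, $L$ and $P(a,b)=\sum_{k=0}^np_ka^{n-k}b^k$ be as in Theorem \ref{thm-poly}. The functions $c^n,c^{n-1}s,\dots,s^n$ and $\int_0^ts^n$ vanish at $t=0$ to the distinct orders $0,1,\dots,n+1$, so they are linearly independent. Inserting \eqref{eq-steiner} into \eqref{eq-poly} and comparing coefficients, we obtain for $0\le k\le n$
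\begin{equation}\label{eq-key}
\binom{n+1}{k}\bigl(W_k(K)-W_k(L)\bigr)=p_k=-\e\binom{n+1}{n-k}\bigl(W_{n-k}(K^\ast)-W_{n-k}(L^\ast)\bigr).
\end{equation}

Now let $K\subset N$ be any strictly convex domain, with $o\in\Int K$ as in \S\ref{sec-prelim}, and put $R=\zeta_k(K)$. Take a small ball $L$ about $o$ that lies in the interiors of both $K$ and $B_R$. Apply \eqref{eq-key} to the pairs $(K,L)$ and $(B_R,L)$. The left sides are equal, so $W_{n-k}(K^\ast)=W_{n-k}(B_R^\ast)$. By the description of $B_R^\ast$, this means
\[
\zeta_{n-k}(K^\ast)=\frac\pi2-\zeta_k(K)\quad\text{if }\e=1,\qquad
\zeta_{n-k}(K^\ast)=\zeta_k(K)\quad\text{if }\e=-1 .
\]
The first relation is Theorem \ref{thm-sphere}, with $k$ and $n-k$ interchanged, and the second is Theorem \ref{thm-hyp}. \qed

\begin{rem}\label{rem-defined}
The statements of the two theorems presuppose that the mean radii exist, and this too can be seen from \eqref{eq-key}. Central projection turns $L\subset\Int K$ into Euclidean convex bodies, and it preserves positivity of the principal curvatures. The boundaries of the Minkowski combinations $(1-\tau)L+\tau K$, $0\le\tau\le1$, then foliate $\Omega$ smoothly by strictly convex hypersurfaces. By \eqref{eq-support}, their outward unit normal in $N$ is an admissible field $\nu$ in \S\ref{sec-poly}. For this field $S$ is the Weingarten map of the leaves, so $p_k>0$ and $W_k(L)<W_k(K)$.

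Thus the continuous function $f_k$ of $N$ is strictly increasing. It takes the value $W_k(K)$, because $K$ lies between two strictly convex balls. In de Sitter space, \eqref{eq-key} for concentric balls shows that $f_{n-k}$ is strictly increasing, and the proof above exhibits $W_{n-k}(K^\ast)$ as one of its values.
\end{rem}

\begin{rem}
The term $\int_0^ts^n$ does not occur in \eqref{eq-poly}, so the same comparison gives $W_{n+1}(K)=W_{n+1}(L)$. Shrinking a ball $L$ to a point yields $W_{n+1}(K)=|\mathbb S^n|/(n+1)$. The Gauss--Bonnet--Chern formula for strictly convex domains in $N$ is therefore a by-product of the proof.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AGS} J. Abardia, E. Gallego and G. Solanes, \emph{The Gauss--Bonnet theorem and Crofton type formulas in complex space forms}, arXiv:0904.0336.

\bibitem{Allendoerfer} C. B. Allendoerfer, \emph{Steiner's formulae on a general $S^{n+1}$}, Bull. Amer. Math. Soc. \textbf{54} (1948), 128--135.

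\bibitem{BLR} F. Brito, R. Langevin and H. Rosenberg, \emph{Int\'egrales de courbure sur des vari\'et\'es feuillet\'ees}, J. Differential Geom. \textbf{16} (1981), 19--50.

\bibitem{Chern} S.-S. Chern, \emph{On the curvatura integra in a Riemannian manifold}, Ann. of Math. (2) \textbf{46} (1945), 674--684.

\bibitem{GHS} F. Gao, D. Hug and R. Schneider, \emph{Intrinsic volumes and polar sets in spherical space}, Math. Notae \textbf{41} (2003), 159--176.

\bibitem{Ge06} C. Gerhardt, \emph{Curvature Problems}, International Press, Somerville, MA, 2006.

\bibitem{Ge15} C. Gerhardt, \emph{Curvature flows in the sphere}, J. Differential Geom. \textbf{100} (2015), 301--347.

\bibitem{Herglotz} G. Herglotz, \emph{\"Uber die Steinersche Formel f\"ur Parallelfl\"achen}, Abh. Math. Sem. Univ. Hamburg \textbf{15} (1943), 165--177.

\bibitem{HL} Y. Hu and H. Li, \emph{Blaschke--Santal\'o type inequalities and quermassintegral inequalities in space forms}, Adv. Math. \textbf{413} (2023), 108826. Numbering refers to arXiv:2207.04281.

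\bibitem{LWZ} T. Luo, Y. Wei and R. Zhou, \emph{Alexandrov--Fenchel inequalities for convex domains in the sphere}, arXiv:2609.13829.

\bibitem{Milnor} J. Milnor, \emph{Analytic proofs of the ``hairy ball theorem'' and the Brouwer fixed point theorem}, Amer. Math. Monthly \textbf{85} (1978), 521--524.

\bibitem{Reilly} R. C. Reilly, \emph{Variational properties of functions of the mean curvatures for hypersurfaces in space forms}, J. Differential Geom. \textbf{8} (1973), 465--477.

\bibitem{Santalo} L. A. Santal\'o, \emph{Integral Geometry and Geometric Probability}, 2nd ed., Cambridge University Press, 2004.

\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Solanes} G. Solanes, \emph{Integral geometry and the Gauss--Bonnet theorem in constant curvature spaces}, Trans. Amer. Math. Soc. \textbf{358} (2006), 1105--1115.

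\bibitem{ST} G. Solanes and E. Teufel, \emph{Integral geometry in constant curvature Lorentz spaces}, Manuscripta Math. \textbf{118} (2005), 411--423.

\bibitem{WZ} Y. Wei and X. Zhang, \emph{Alexandrov--Fenchel inequalities for convex bodies in hyperbolic space}, arXiv:2611.41083.

\bibitem{Yu} H. Yu, \emph{Dual flows in hyperbolic space and de Sitter space}, arXiv:1604.02369.
\end{thebibliography}
\end{document}
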